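# Exact refocusing of the full field by a time mirror in a lossy inhomogeneous medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu proved that a microlocally selected part of the first Born term, generated by a short modulation of a Maxwell–Debye medium, peaks within $O(h^2)$ of the source in windows of size $O(h)$. We find the asymptotics of the exact returned field, for modulations of any fixed strength and through caustics. These show that modulations of the Liu–Wu form cannot equalize the exact field. We construct a modulation that does, from a measurement made before the pulse. The returned field then has a unique maximum in a region independent of $h$, which is global in space if the medium has no perfect foci. A switching delay of size $O(h^2)$ places this maximum exactly at the source and exactly at the return time.

## 1. Setting and results

### 1.1 The model

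We use the transverse-magnetic Maxwell–Debye system of [LW]. Put $v=\mu(H_y,-H_x)$, $E=E_z$ and $u=(1+V)E$, and absorb $\mu$ into $P$ and the coefficients. For $x\in\mathbb R^2$,
$$
\partial_tv=\nabla E,\qquad \partial_t(c^{-2}u+P)+\sigma u=\operatorname{div}v+h^{-1}f(t/h)\delta_0,\qquad \tau\partial_tP+P=\kappa u, \tag{1}
$$
with zero fields in the past.

The coefficients $c,\sigma,\kappa,\tau$ are smooth functions of $x$, bounded with all derivatives. We assume $\inf c>0$, $\inf\tau>0$, $\sigma,\kappa\ge0$, and choose units with $c(0)=1$. The waveform $f\in C_c^\infty((-L_0,L_0))$ is real, nonzero and of mean zero; in [LW] it is odd. We write $\hat f(\omega)=\int f(s)e^{-i\omega s}ds$.

Fix $T>0$ and a compact *shell* $\Sigma\subset\mathbb R^2\setminus\{0\}$. A *mirror* is a smooth function $a(s,x)>0$, equal to $1$ outside $[-L,L]\times\Sigma$ for some $L\ge L_0$. It acts by
$$1+V(t,x)=1/a\big((t-T)/h,x\big).$$
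Let $E^0$ be the field with $V=0$. The *returned field* $E^{\rm r}=E-E^0$ is everything the modulation generates.

Let $\Phi^t$ be the Hamiltonian flow of $c(x)|\xi|$. For $\theta\in S^1$, let $X_t(\theta)$ be the spatial component of $\Phi^t(0,\theta)$. Put
$$
X=X_T,\qquad \gamma=\tfrac12c^2(\sigma+\kappa/\tau),\qquad \Gamma(\theta)=\int_0^T\gamma(X_t(\theta))\,dt .
$$

### 1.2 Previous results

For lossless waves, Bal, Fink and Pinaud [BFP] and Pinaud [P] control the remainder after the Born term when the pulse length tends to zero with the data fixed. Here the pulse length is comparable to the period, so those estimates do not apply. Wu, Nobre, Fort, Riley and Costen [W] proposed spatially tailored mirrors for lossy media and studied them numerically.

The strongest result I know for (1) is the main theorem of Liu and Wu [LW, §5]. They use a separable mirror $1/a=1+m(x)\eta(s)$, with $\eta$ even and $m$ reciprocal to a measured directional energy. They study the first Born term, projected onto one mode and cut off to one band of frequencies and one regular chart of directions. For that component they obtain:

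- a focal profile independent of directional loss, up to relative error $O(h)$;
- maximizers within $O(h^2)$ of $(2T,0)$, in each window of size $O(h)$;
- a half-amplitude area of order $h^2$.

The rest of the field is not estimated, although $V$ is of order one.

### 1.3 New results

Define the exact transmission and reflection coefficients $\alpha(x,\omega)$, $\beta(x,\omega)$ by
$$
\partial_s^2\varphi+\omega^2a(s,x)\varphi=0,\qquad 
\varphi=\begin{cases}e^{-i\omega s},&s\le -L,\\ \alpha e^{-i\omega s}+\beta e^{i\omega s},&s\ge L.\end{cases} \tag{2}
$$
For $\omega\ge0$ and $\theta\in S^1$, set
$$
A(\omega\theta)=\beta(X(\theta),\omega)\,e^{-2\Gamma(\theta)}\,\overline{\hat f(\omega)},\qquad
F_a(s,y)=\operatorname{Re}\int e^{i(y\cdot\xi+s|\xi|)}A(\xi)\frac{d\xi}{(2\pi)^2}. \tag{3}
$$

We use two geometric conditions.

- **(R)** If $X_T(\theta)\in\Sigma$, then $X_{2T}(\theta)\ne0$.
- **(N)** For all $t>0$ and all $x$, the set $\{\theta:X_t(\theta)=x\}$ has measure zero.

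Condition (R) keeps the transmitted wave, which [LW] discards, away from the focus. It is automatic if $c$ is constant outside a compact convex set that contains $0$ and misses $\Sigma$. Condition (N) excludes perfect foci but allows caustics.

We assume (R) throughout. Let $\mathcal N$ be a sufficiently small closed ball about $(2T,0)$, independent of $h$. **If (N) holds, one may instead take $\mathcal N=[T_0,T_1]\times\mathbb R^2$ for any $0<T_0<2T<T_1$.** Write
$$\mathcal E_h(s,y)=h^2E^{\rm r}(2T+hs,hy).$$

**Theorem 1 (the exact field).** For every mirror:

(a) $\mathcal E_h=F_a+O(h)$ in $C^j_{\rm loc}(\mathbb R^3)$, for every $j$.

(b) $\displaystyle\lim_{R\to\infty}\limsup_{h\to0}\ \sup\{h^2|E^{\rm r}(t,x)|:(t,x)\in\mathcal N,\ |(t-2T,x)|\ge Rh\}=0.$

For given $j$ and $L$, the mirror may depend on $h$, provided $\|1/a\|_\infty$ and $\|a\|_{C^N}$ stay bounded for a suitable $N=N(j)$.

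Theorem 1 assumes nothing about the shape of the wavefront $X$. To design a mirror we use the set of *simple directions*
$$
\Theta=\{\theta:\ X(\theta)\in\operatorname{int}\Sigma,\ \ X'(\theta)\ne0,\ \ X^{-1}(X(\theta))=\{\theta\}\}.
$$

**Theorem 2 (main theorem).** Let $G\in C_c^\infty(\Theta)$ be any gain with $G\ge0$ and $G\not\equiv0$. Put
$$
F^G(s,y)=\int\cos(y\cdot\xi+s|\xi|)\,G(\xi/|\xi|)\,|\hat f(|\xi|)|^2\frac{d\xi}{(2\pi)^2}.
$$
For a suitable $L$ and all small $h$, there is a mirror with the properties below. It is computed from $c$, $f$, $G$, an upper bound for $\Gamma$, and the fields $(v,E)$ in $\Sigma$ at the onset time $T-Lh$.

(i) $\mathcal E_h=F^G+O(h)$ in $C^2_{\rm loc}$. The function $|E^{\rm r}|$ has exactly one maximizer on $\mathcal N$, and it lies within $O(h^2)$ of $(2T,0)$. The set
$$\{x:(2T,x)\in\mathcal N,\ |E^{\rm r}(2T,x)|\ge\tfrac12|E^{\rm r}(2T,0)|\}$$
has area comparable to $h^2$.

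(ii) After the modulation is delayed by a suitable smooth function of $x$ of size $O(h^2)$, (i) still holds and **the maximizer is exactly $(2T,0)$**.

(iii) Suppose $X_{2T}(\theta)\neq0$ for all $\theta$. Then every maximizer on $\mathcal N$ of the total field $|E|$ lies within $O(h^2)$ of $(2T,0)$. With a suitable $O(h^2)$ delay, this becomes $O(h^M)$ for every $M$.

If the wavefront is an embedded curve in $\operatorname{int}\Sigma$, then $\Theta=S^1$, and $G$ can be any positive constant. The profile is then isotropic:
$$F^G(s,y)=\frac G{2\pi}\int_0^\infty J_0(\omega|y|)\cos(\omega s)|\hat f(\omega)|^2\omega\,d\omega .$$

**Proposition 3.**

(a) Let $1/a=1+m(x)\eta(s)$ with $\eta$ even. Suppose that, for $\omega$ in an open interval, $A(\omega\theta)$ is nonzero and independent of $\theta$ on an arc. Then $\Gamma$ is constant on that arc.

(b) $\Theta$ is open and has full measure in $\{\theta:X(\theta)\in\operatorname{int}\Sigma,\ X'(\theta)\ne0\}$.

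By (a), the equalization in [LW] does not extend from the Born term to the physical field. By (b), multipathing removes only a null set of non-caustic directions.

Thus Theorem 2 removes the Born approximation, the microlocal cutoffs and the shrinking window, and it improves the displacement from $O(h^2)$ to zero. There are two costs. The mirror is not separable. Also, my method for determining the delay in (ii) uses additional measurements in the shell (§5.4). No model of the interior attenuation is needed.

**Credit for methods.** I use the standard pseudodifferential calculus, the theory of symmetric hyperbolic systems, and the Lax parametrix [T]. Describing a refocused wave by a transported filter goes back to Bal and Ryzhik [BR]. The angular cutoff in §4.3 follows Sogge and Zelditch [SZ].

Lemma 4 is a smooth, parameter-dependent version of known inverse scattering theory for compactly supported Dirac potentials [KM]; I prove it by Marchenko's method. For spatially homogeneous media, temporal profiles with a prescribed response, including matched filters, were designed in [SH, C].

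## 2. The temporal scattering problem

Suppress $x$, and put $\zeta(s)=\int_{-L}^s\sqrt a-\int_s^L\sqrt a$. Then $\zeta=2s\pm\zeta_0$ for $\pm s\ge L$, with a constant $\zeta_0$.

**Lemma 4.**

(a) For every mirror, $\beta(x,\cdot)=\hat b(x,\cdot)$ with $b$ smooth and compactly supported. Each $C^k$ norm of $b$ is controlled by $L$, $\inf a$ and finitely many derivatives of $a$. If $a(\cdot,x)\not\equiv1$, then $\max\operatorname{supp}b=\zeta(\max\operatorname{supp}(a-1))$.

(b) There are pulses $a^\lambda(s)>0$, smooth in $(\lambda,s)\in\mathbb R^2$, with reflection coefficient exactly $\lambda\hat f(\omega)$. They satisfy $a^0=1$, and $\operatorname{supp}(a^\lambda-1)$ is bounded for bounded $\lambda$.

*Proof.* Put $q=\frac14\partial_\zeta\log a$. Direct differentiation shows that
$$\varphi=e^{-i\omega\zeta_0/2}a^{-1/4}\big(z_1e^{-i\omega\zeta/2}+z_2e^{i\omega\zeta/2}\big)$$
solves (2) if
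$$
\partial_\zeta z_1=qe^{i\omega\zeta}z_2,\qquad \partial_\zeta z_2=qe^{-i\omega\zeta}z_1,\qquad (z_1,z_2)(-\infty)=(1,0). \tag{4}
$$
In particular $\beta=z_2(+\infty)$. The functions
$$z_1=1+\int_0^\infty K_1(\zeta,t)e^{i\omega t}dt,\qquad z_2=e^{-i\omega\zeta}\int_0^\infty K_2(\zeta,t)e^{i\omega t}dt$$
solve (4) provided the kernels vanish for $\zeta-t\ll0$ and
$$
\partial_\zeta K_1=qK_2,\qquad(\partial_\zeta+\partial_t)K_2=qK_1,\qquad K_2(\zeta,0)=q(\zeta). \tag{5}
$$

(a) In integral form, (5) reads
$$
K_1(\zeta,t)=\int_{-\infty}^\zeta q(r)K_2(r,t)\,dr,\qquad K_2(\zeta,t)=q(\zeta-t)+\int_{\zeta-t}^\zeta q(r)K_1(r,r-\zeta+t)\,dr .
$$
The $n$th term of the Neumann series is at most $\|q\|_\infty\|q\|_1^n/n!$. Derivatives in $t$ and $x$ satisfy the same Volterra system with sources involving lower derivatives, and (5) gives the derivatives in $\zeta$. So the kernels are smooth, with the stated control. They vanish for $\zeta-t<\min\operatorname{supp}q$.

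For large $\zeta$ we have $K_2(\zeta,t)=b(\zeta-t)$, where
$$b(r)=q(r)+\int_r^\infty q(r')K_1(r',r'-r)\,dr'.$$
Hence $\beta=\hat b$. By Gronwall's inequality, $b$ vanishes on a half-line $(r_0,\infty)$ if and only if $q$ does. This gives the support formula.

(b) Write $\log(1+\lambda^2|\hat f|^2)=\int_{\mathbb R}\ell(t)e^{i\omega t}dt$, where $\ell$ is real, even and Schwartz. Set $\alpha_0=\exp\int_0^\infty\ell(t) e^{i\omega t}dt$. Then
$$|\alpha_0|^2=1+\lambda^2|\hat f|^2,\qquad \alpha_0^{\pm1}=1+\int_0^\infty k_\pm(t)e^{i\omega t}dt,$$
with real $k_\pm\in L^1\cap L^2(0,\infty)$.

Define $\rho$ by $\hat\rho=\lambda\hat f/\overline{\alpha_0}$. It is real and Schwartz, and $\sup|\hat\rho|<1$. Since $\rho=\lambda(f+k_-*f)$, it is supported in $[-L_0,\infty)$. The operator
$$H_\zeta k(t)=\int_0^\infty\rho(\zeta-t-t')k(t')\,dt'$$
has norm at most $\sup|\hat\rho|$ on $L^2(0,\infty)$. Therefore
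$$
K_2=\rho(\zeta-\cdot)+H_\zeta K_1,\qquad K_1=H_\zeta K_2 \tag{6}
$$
has a unique solution. It is real and depends smoothly on $(\lambda,\zeta)$ in $L^2$. By (6), it is smooth in $(\lambda,\zeta,t)$ and vanishes for $\zeta-t\le-L_0$.

Define $q(\zeta)=K_2(\zeta,0)$. Differentiating (6) and integrating by parts gives
$$
\partial_\zeta K_1=q\,\rho(\zeta-\cdot)+H_\zeta(\partial_\zeta+\partial_t)K_2,\qquad(\partial_\zeta+\partial_t)K_2=H_\zeta\partial_\zeta K_1 .
$$
Uniqueness for (6) now yields (5).

For $\zeta\ge L_0$, the solution of (6) is $K_1=k_+$, $K_2=\lambda f(\zeta-\cdot)$. Indeed, the first equation follows from $\hat\rho\,\overline{\alpha_0}=\lambda\hat f$. For the second, $H_\zeta K_2$ is the restriction to $t>0$ of $k(t)=\lambda\int\rho(r-t)f(r)\,dr$, and
$$\int_{\mathbb R} k(t)e^{i\omega t}dt=\lambda\overline{\hat f}\,\hat\rho=\alpha_0-1/\overline{\alpha_0}.$$
So $k=k_+$ for $t>0$. Consequently $\operatorname{supp}q\subset[-L_0,L_0]$ and $z_2(+\infty)=\lambda\hat f$.

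At $\omega=0$, (4) gives $\sinh\int q=\lambda\hat f(0)=0$. Hence $a=\exp(4\int_{-\infty}^\zeta q)$ equals $1$ for $|\zeta|\ge L_0$. Express $a$ in the variable
$$s=\tfrac14\Big(\int_{-L_0}^\zeta a^{-1/2}-\int_\zeta^{L_0}a^{-1/2}\Big),$$
which inverts the definition of $\zeta(s)$. This gives $a^\lambda$. ∎

*Proof of Proposition 3(a).* By Lemma 4(a), $\beta$ is entire in $\omega$. So $e^{-2\Gamma(\theta)}b(X(\theta),\cdot)$ is nonzero and independent of $\theta$ on the arc. Let $s_+=\max\operatorname{supp}\eta$. By the support formula and evenness,
$$2\int_0^{s_+}\big(1+m(X(\theta))\,\eta(s)\big)^{-1/2}ds$$
is constant on the arc. This integral is strictly convex in $m$, so it takes each value at most twice. By continuity $m\circ X$ is constant. Then $b(X(\theta),\cdot)$ does not depend on $\theta$, and neither does $\Gamma$. ∎

## 3. A calculus modulo relative error $O(h)$

All estimates below are uniform for $t$ in a bounded interval. With $W=(v,u,P)$, system (1) is $\partial_tW=\mathcal M_aW+(0,h^{-1}f(t/h)\delta_0,0)$, where
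$$
\mathcal M_aW=\big(\nabla(au),\ c^2\operatorname{div}v-2\gamma u+c^2P/\tau,\ (\kappa u-P)/\tau\big).
$$
Write $\mathcal M=\mathcal M_1$. The system is symmetrizable hyperbolic, with energy $\int|v|^2+ac^{-2}|u|^2+|P|^2$. The $x$-derivatives of $a$ are bounded, and $\int\|\partial_ta\|_\infty dt=O(1)$. So the propagator is bounded on each $H^k$ uniformly in $h$, and the propagation speed is uniformly finite.

Call a family $w=w_h$

- a *packet* if $\|w\|_{H^k}\le C_kh^{-1-k}$ for all integers $k\ge-1$;
- an *error* if $\|w\|_{H^k}\le C_kh^{-k}$ for all integers $k\ge0$.

Write $w\equiv w'$ if $w-w'$ is an error. Both classes are preserved by operators of order $0$, and by $h$ times operators of order $1$. Operators of order $-1$, and multiplication by $h$, map packets to errors. Sobolev's inequality gives
$$
\|w\|_\infty\le Ch^{-1}\big(\|w\|_{L^2}+h^2\|w\|_{H^2}\big). \tag{7}
$$
Thus an error and all its $h\partial_x$-derivatives are $O(h^{-1})$ pointwise, whereas the focus has size $h^{-2}$.

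We use the non-semiclassical left quantization $\operatorname{Op}$ and the uniform symbol classes $S^m=S^m_{1,0}$. Put $D=-i\nabla$, $\hat D=D/|D|$ and $\Lambda=\langle D\rangle$. In this section $w$ denotes a packet.

**Half waves.** Let $\Omega=c^{3/2}\Lambda c^{-1/2}$, which is self-adjoint in $L^2(c^{-2}dx)$. Modulo order $0$ we have $\Lambda c\Lambda=-c^{1/2}\Delta c^{1/2}$, and so $\Omega^2=-c^2\Delta$. Put
$$B_\pm=\pm i\Omega-\gamma,\qquad S_\pm(t)=e^{tB_\pm},\qquad J_\pm=(\nabla Q_\pm,\ 1,\ \kappa\tau^{-1}Q_\pm),$$
where $Q_\pm$ is a parametrix of $B_\pm$. Modulo order $-1$, $J_\pm=(\pm c^{-1}D\Lambda^{-1},1,0)$.

The operator $J_\pm B_\pm-\mathcal MJ_\pm$ has order $-1$. This is immediate for the first and last components. Modulo order $-1$, the middle one is $(B_\pm^2+2\gamma B_\pm-c^2\Delta)Q_\pm$, and the bracket has order $0$. By Duhamel's formula,
$$
e^{t\mathcal M}J_\pm w\equiv J_\pm S_\pm(t)w. \tag{8}
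$$
This remains true after applying $(h\partial_t)^j$, because $(h\mathcal M)^jJ_\pm w\equiv J_\pm(hB_\pm)^jw$.

**Egorov's theorem with damping.** Let $p$ be bounded in $S^0$, and let $\gamma_1,\gamma_2\in\{0,\pm\gamma\}$. Then
$$
e^{t(i\Omega-\gamma_1)}\operatorname{Op}(p)\,e^{t(-i\Omega-\gamma_2)}w\equiv\operatorname{Op}(p_t)w,\qquad p_t=(p\circ\Phi^t)\,e^{-\int_0^t(\gamma_1+\gamma_2)\circ\Phi^{r}dr}. \tag{9}
$$
Symbols are cut off near $\xi=0$, which changes the result by an error. To prove (9), note that $\partial_tp_t=\{c|\xi|,p_t\}-(\gamma_1+\gamma_2)p_t$. Hence
$$\partial_t\operatorname{Op}(p_t)-i[\Omega,\operatorname{Op}(p_t)]+\gamma_1\operatorname{Op}(p_t)+\operatorname{Op}(p_t)\gamma_2$$
has order $-1$, and Duhamel's formula applies.

**Tempered symbols.** Call $p$ *tempered* if
$$|\partial_x^\mu\partial_\xi^\nu p|\le C_{\mu\nu}\langle\xi\rangle^{-|\nu|}\langle h\xi\rangle^{N_{\mu\nu}}\quad\text{for all }\mu,\nu.$$
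Inside $\operatorname{Op}$, the letter $\omega$ stands for $hc(x)\langle\xi\rangle$. A smooth function of $(x,\omega)$ gives a tempered symbol if each derivative is polynomially bounded in $\omega$, uniformly in $x$.

If $p$ is tempered, then $\operatorname{Op}(p)$ preserves packets and errors. Moreover, for $p'$ bounded in $S^0$ and bounded $s$,
$$
\begin{gathered}
\operatorname{Op}(p')\operatorname{Op}(p)w\equiv\operatorname{Op}(p'p)w\equiv\operatorname{Op}(p)\operatorname{Op}(p')w,\\
hB_\pm\operatorname{Op}(p)w\equiv\pm i\operatorname{Op}(\omega p)w,\qquad S_\pm(hs)\operatorname{Op}(p)w\equiv\operatorname{Op}(e^{\pm is\omega}p)w.
\end{gathered} \tag{10}
$$

To see this, write $\operatorname{Op}(p)=\operatorname{Op}(p\langle h\xi\rangle^{-2N})\langle hD\rangle^{2N}$. For a given Sobolev index, the boundedness and composition theorems involve finitely many seminorms. For large $N$, those $S^0$ seminorms of $p\langle h\xi\rangle^{-2N}$ are bounded. The operator $\langle hD\rangle^{2N}$ preserves both classes, and $[\langle hD\rangle^{2N},\operatorname{Op}(p')]w$ is $h$ times a packet. This proves everything except the last relation, which follows from the preceding one by Duhamel's formula.

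**Freezing at the source.** Call $A$ an *amplitude* if it is Lipschitz on $\mathbb R^2$, $A(0)=0$, and $A,\nabla A$ decrease rapidly. Amplitudes remain amplitudes when multiplied by $|\xi|$, by $e^{is|\xi|}$, or by a smooth function of $\xi/|\xi|$.

Define $w_A$ by $\widehat{w_A}(\xi)=A(h\xi)$. By Plancherel, $w_A$ is a packet and $x_jw_A$ is an error; the $H^{-1}$ bound uses $A(0)=0$. For $p$ bounded in $S^0$ and bounded $s$,
$$
\operatorname{Op}(p)w_A\equiv p(0,D)w_A,\qquad \partial_s^jS_\pm(hs)w_A\equiv\partial_s^je^{\pm ihs|D|}w_A. \tag{11}
$$
For the first relation, write $p(x,\xi)-p(0,\xi)=\sum x_jp_j$ with $p_j$ bounded in $S^0$, and note that $[x_j,\operatorname{Op}(p_j)]$ has order $-1$. The first relation gives $hB_\pm w_A\equiv\pm iw_{|\xi|A}$. The second then follows by Duhamel's formula.

## 4. Proof of Theorem 1

Let $w_0$ be the packet with amplitude $\overline{\hat f(|\xi|)}$. Let $W^0=(v^0,u^0,P^0)$ be the unmodulated solution.

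### 4.1 The point source

The Debye memory can retain a singularity at $x=0$, so $W^0$ need not be smooth after the source is switched off. We first separate this singularity.

**Lemma 5.** For $t\ge(L+1)h$ we can write $W^0=\widetilde W^0+Z$, where $\partial_t\widetilde W^0=\mathcal M\widetilde W^0$ and:

(a) $\widetilde W^0(t)\equiv\operatorname{Re}J_-S_-(t)w_0$.

(b) $\chi Z$ is an error for each $\chi\in C_c^\infty(\mathbb R^2\setminus\{0\})$.

(c) The function $(s,y)\mapsto h\,u_Z(hs,hy)$ is bounded in $C^{1,\nu}$ for each $\nu<1$.

*Proof.* Let $W^{\rm f}=h^{-2}(v_1,u_1,0)(t/h,x/h)$ be the solution for $c=1$ and $\sigma=\kappa=0$. Then
$$\hat u_1(s,\xi)=\int_{-\infty}^s\cos((s-s')|\xi|)f(s')\,ds'.$$
Two integrations by parts give $\partial_s^j\hat u_1=O(\langle\xi\rangle^{-2})$. Hence $\partial_s^ju_1\in L^p$ for $2\le p<\infty$. For $t\ge Lh$, the field $W^{\rm f}$ is smooth and equals $\operatorname{Re}(-\hat D,1,0)e^{-it|D|}w_0$.

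Define $\widetilde W^0$ by $\widetilde W^0(Lh)=W^{\rm f}(Lh)$. Then (11) and (8) give (a).

The residual of $W^{\rm f}$ in the true unmodulated system is
$$\big(0,\ (1-c^2)\partial_tu^{\rm f}+2\gamma u^{\rm f},\ -\kappa u^{\rm f}/\tau\big).$$
For $|t|\le(L+1)h$ it is supported in $|x|\le Ch$, where $1-c^2=O(h)$. By the energy estimate and the equation, $h(\widetilde W^0-W^{\rm f})(hs,hy)$ is bounded in $C^\infty$, with bounded support, for $L\le s\le L+1$.

Choose a smooth $\psi$ with $\psi=1$ for $s\le L$ and $\psi=0$ for $s\ge L+1$. For all $t$ put
$$Z=W^0-\psi(t/h)W^{\rm f}-(1-\psi(t/h))\widetilde W^0.$$
Then $Z$ vanishes in the past. The function $R=(\partial_t-\mathcal M)Z$ is supported in $|t|\le(L+1)h$, $|x|\le Ch$, and
$$\|(h\partial_t)^jR\|_{L^p}\le Ch^{-2+2/p}\qquad(2\le p<\infty).$$
Since $\mathcal M$ commutes with $\partial_t$, the energy estimate gives $\|(h\partial_t)^jZ\|_{L^2}\le C_j$ for all $j$.

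On $|x|>Ch$ we have
$$\nabla u_Z=\partial_tv_Z,\qquad\operatorname{curl}v_Z=0,\qquad\operatorname{div}v_Z=c^{-2}(\partial_t+2\gamma)u_Z-P_Z/\tau,$$
and $P_Z$ is obtained from $u_Z$ by solving an ODE in $t$. Suppose all $(h\partial_t)^jZ$ are $O(h^{-k})$ in $H^k_{\rm loc}(\mathbb R^2\setminus\{0\})$. These identities and interior elliptic regularity give the same statement with $k+1$ in place of $k$. Induction proves (b).

For (c), the $v$-equation gives $\|(h\partial_t)^jh\nabla u_Z\|_{L^2}\le C$. By Sobolev's inequality, $\|(h\partial_t)^ju_Z\|_{L^p}\le Ch^{-1+2/p}$. The $P$-equation gives the same bound for $P_Z$. For $t\ge(L+1)h$,
$$\Delta u_Z=c^{-2}(\partial_t^2+2\gamma\partial_t)u_Z-\partial_tP_Z/\tau .$$
By the Calderón–Zygmund estimate, $hu_Z(hs,hy)$ and all its $s$-derivatives are bounded in $W^{2,p}(\mathbb R^2_y)$. Morrey's inequality gives (c). ∎

### 4.2 Crossing the pulse

Let $\widetilde W$ solve $\partial_t\widetilde W=\mathcal M_a\widetilde W$ and equal $\widetilde W^0$ before the pulse. The difference $(W-W^0)-(\widetilde W-\widetilde W^0)$ vanishes before the pulse. It solves the modulated system with forcing $(\nabla((a-1)u_Z),0,0)$. By Lemma 5(b), this forcing is $O(h^{-k-1})$ in $H^k$, and it lasts for a time $2Lh$. So the difference is an error, and
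$$E^{\rm r}\equiv a\tilde u-\tilde u^0 .$$

Write (2) as $\partial_s\varphi=i\omega n$, $\partial_sn=i\omega a\varphi$, with $n=-e^{-i\omega s}$ for $s\le-L$. Every solution of this system satisfies
$$\partial_s(a|\varphi|^2+|n|^2)=(\partial_sa)|\varphi|^2.$$
So its propagator is bounded uniformly in $\omega$. Differentiating in $(x,\omega)$ shows that $\varphi,n,\alpha,\beta$ give tempered symbols.

From now on $w=S_-(T)w_0$. For $|s|\le L$, define
$$
U(s)=\Big(\operatorname{Op}\Big(\frac{n\,\xi}{c\langle\xi\rangle}\Big)w,\ \operatorname{Op}(\varphi)w,\ 0\Big).
$$
In $\partial_sU-h\mathcal M_aU$ the leading symbols cancel:

- in the first component, both are $ih\xi a\varphi$;
- in the second, they are $ihc\langle\xi\rangle n$ and $ihc|\xi|^2\langle\xi\rangle^{-1}n$, which differ by $ihc\langle\xi\rangle^{-1}n$.

All remaining terms are $h$ times packets. Thus $\partial_sU-h\mathcal M_aU$ is an error.

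By Lemma 5(a) and (10), $\widetilde W(T-Lh)\equiv\operatorname{Re}U(-L)$. The energy estimate gives $\widetilde W(T+hs)\equiv\operatorname{Re}U(s)$. In particular,
$$
E^{\rm r}(T+hs)\equiv\operatorname{Re}\operatorname{Op}(a\varphi-e^{-is\omega})w\qquad(|s|\le L). \tag{12}
$$
At $s=L$ we have $n=-\alpha e^{-i\omega L}+\beta e^{i\omega L}$. Hence, by (10),
$$U(L)\equiv J_-S_-(Lh)\operatorname{Op}(\alpha)w+J_+S_+(Lh)\operatorname{Op}(\beta)w .$$

By Lemma 4(a), $\beta$ is Schwartz in $\omega$. So $\beta(x,hc\langle\xi\rangle)$ is bounded in $S^0$. On $|\xi|\ge1$ it agrees with $\beta(x,hc|\xi|)$ modulo a bounded family in $S^{-1}$. Since $c|\xi|$ is conserved by the flow, (9) and (11) give
$$S_+(T)\operatorname{Op}(\beta)S_-(T)w_0\equiv w_A,$$
with $A$ as in (3). By (8), for $t\ge T+Lh$,
$$
E^{\rm r}\equiv\operatorname{Re}(w_++w_-),\qquad w_+=S_+(t-2T)w_A,\qquad w_-=S_-(t-T)\operatorname{Op}(\alpha-1)w. \tag{13}
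$$
This also holds after applying $(h\partial_t)^j$, because $h\mathcal M$ and $hB_\pm$ preserve errors.

### 4.3 Localization

Let $\chi\in C_c^\infty(\mathbb R^2)$ and let $p$ be tempered. Moving $\chi$ to the right with (9), (10) and (11) gives
$$
\begin{aligned}
\chi\, w_+&\equiv S_+(t-2T)\,(\chi\circ X_{2T-t})(\hat D)\,w_A,\\
\chi\, S_-(t-T)\operatorname{Op}(p)w&\equiv S_-(t-T)\operatorname{Op}(p)S_-(T)\,(\chi\circ X_t)(\hat D)\,w_0 .
\end{aligned} \tag{14}
$$

**Proof of (a).** Suppose $p$ vanishes for $x\notin\Sigma$. Then $\operatorname{Op}(p)=\chi_1\operatorname{Op}(p)$ for any cutoff $\chi_1$ equal to $1$ on $\Sigma$. Moving $\chi_1$ to the right as well replaces the multiplier in the second line of (14) by $(\chi\circ X_t)(\chi_1\circ X_T)$. By (R) and compactness, this product vanishes when $t$ is near $2T$, $\chi$ is supported near $0$, and $\chi_1$ is supported near $\Sigma$.

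Apply this with $p=(-i\omega)^j(\alpha-1)$. By (10), every $(h\partial_t)^jw_-$ is an error on a fixed neighbourhood of $(2T,0)$. Now (13), (11) and (7) give (a).

**Proof of (b).** Take a sequence $h\to0$ and points $(t,x)\in\mathcal N$ with $|(t-2T,x)|/h\to\infty$. We must show that $h^2E^{\rm r}(t,x)\to0$. By finite propagation speed, and after passing to a subsequence, we may assume $(t,x)\to(t_*,x_*)$.

Let $0\le\chi\le1$ equal $1$ near $x_*$. By (14), (7) and Plancherel in polar coordinates,
$$
\limsup h^2|w_+(t,x)|\le C\|\chi\circ X_{2T-t_*}\|_{L^2(S^1)},\qquad \limsup h^2|w_-(t,x)|\le C\|\chi\circ X_{t_*}\|_{L^2(S^1)},
$$
with $C$ independent of $\chi$. The second bound also covers (12), and $E^{\rm r}=0$ before the pulse.

As $\operatorname{supp}\chi$ shrinks to $x_*$, the quantity $\|\chi\circ X_r\|_{L^2}^2$ tends to the measure of $\{\theta:X_r(\theta)=x_*\}$. Note that $X_{-r}(\theta)=X_r(-\theta)$. Under (N), both bounds therefore tend to zero unless $(t_*,x_*)=(2T,0)$. The same conclusion holds without (N) when $\mathcal N$ is a small ball: there $w_-$ is an error, and $X_r$ is injective for small $r\neq0$.

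It remains to treat $w_+$ when $(r,x):=(t-2T,x)\to0$. For small $r$, the Lax parametrix [T, Ch. VIII] writes $S_+(r)$, modulo a smoothing operator, as a Fourier integral operator. Its amplitude is a symbol $e\in S^0$, and its phase is homogeneous in $\xi$ and solves $\partial_r\Psi=c|\nabla_x\Psi|$, $\Psi|_{r=0}=x\cdot\xi$. Since $w_A$ is bounded in $H^{-1}$,
$$
h^2w_+(t,x)=\frac1{(2\pi)^2}\int_{S^1}\!\int_0^\infty e^{i\omega\Psi(r,x,\theta)/h}\,e(r,x,\omega\theta/h)\,A(\omega\theta)\,\omega\,d\omega\,d\theta+O(h^2).
$$
We have $\partial_\omega[e(r,x,\omega\theta/h)]=O(1/\omega)$. One integration by parts bounds the inner integral by $C(1+|\Psi|/h)^{-1}$.

Also $\Psi(r,x,\theta)=r+x\cdot\theta+O(r^2+|x|^2)$. Along a subsequence, $(r,x)/|(r,x)|$ tends to a unit vector $(r',x')$, and $r'+x'\cdot\theta$ vanishes for at most two $\theta$. For every other $\theta$, $|\Psi|/h\to\infty$. Dominated convergence proves (b).

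For fixed $j$, the proof uses finitely many Sobolev norms and symbol seminorms. These are controlled by $L$, $\inf a$ and finitely many derivatives of $a$, which gives the stated uniformity. ∎

## 5. Proof of Theorem 2

### 5.1 Simple directions

*Proof of Proposition 3(b).* If $\theta_0\in\Theta$, then $X$ is injective on an open arc $I\ni\theta_0$, and the compact set $X(S^1\setminus I)$ misses $X(\theta_0)$. So $\Theta$ is open.

Let $\Theta_{\rm reg}=\{X\in\operatorname{int}\Sigma,\ X'\ne0\}$. The image of $\{X'=0\}$ has length zero, and $X$ is locally bi-Lipschitz on $\Theta_{\rm reg}$. So only a null subset of $\Theta_{\rm reg}$ shares its endpoint with a critical direction.

Suppose two distinct directions $\theta,\theta'\in\Theta_{\rm reg}$ have the same endpoint. Their ray velocities there are not equal, by uniqueness for the flow. They are not opposite, since one ray would then retrace the other and violate (R). By Gauss's lemma, $X'$ is orthogonal to the ray. Hence $X'(\theta)$ and $X'(\theta')$ are independent, and $(\theta,\theta')$ is an isolated zero of $X(\theta)-X(\theta')$. There are only countably many such pairs. ∎

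### 5.2 Construction of the mirror

Choose $L\ge L_0$ so that $\operatorname{supp}(a^\lambda-1)\subset[-L+1,L-1]$ for $0\le\lambda\le1+\max Ge^{2\Gamma}$. This needs only an upper bound for $\Gamma$. Put $t_0=T-Lh$.

Fix a real $\chi\in C_c^\infty(\operatorname{int}\Sigma)$ equal to $1$ on $X(\operatorname{supp}G)$. We estimate the unknown function $g=(\chi\circ X)e^{-\Gamma}$. As in [LW], apply the lossless backward propagator to the data:
$$
d_h=e^{it_0\Omega}\big(\chi u^0(t_0)-c\Lambda^{-1}D\cdot(\chi v^0(t_0))\big).
$$
By Lemma 5, the bracket equals $\chi S_-(t_0)w_0$ up to an error. By (9), (11) and $t_0=T+O(h)$, we get $d_h\equiv g(\hat D)w_0$. Define
$$
\tilde g_h(\theta)=\operatorname{Re}\frac{\int_0^\infty\widehat{d_h}(\omega\theta/h)\,\hat f(\omega)\,\omega\,d\omega}{\int_0^\infty|\hat f(\omega)|^2\,\omega\,d\omega}.
$$
Cauchy–Schwarz and Plancherel give $\|\tilde g_h-g\|_{L^2(S^1)}=O(h)$.

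Let $N=N(2)$ be as in Theorem 1. Let $g_h$ be the Fourier series of $\tilde g_h$ truncated at degree $h^{-1/(N+1)}$. Since $g$ is smooth,
$$\|g_h-g\|_{L^2}=O(h),\qquad\|g_h\|_{H^{N+1}}=O(1).$$
In particular $g_h\to g$ uniformly, so $g_h$ is bounded below on $\operatorname{supp}G$.

Choose an open set $\Theta'$ with $\operatorname{supp}G\subset\Theta'\Subset\Theta$. For small $r>0$, the map $(t,\theta)\mapsto X_t(\theta)$ is a diffeomorphism from $(T-r,T+r)\times\Theta'$ onto an open subset of $\operatorname{int}\Sigma$. For small $r$, the image of $[T-r,T+r]\times\operatorname{supp}G$ also misses $X(S^1\setminus\Theta')$.

Take $\psi\in C_c^\infty((T-r,T+r);[0,1])$ with $\psi(T)=1$. Define
$$
\lambda_h(X_t(\theta))=\psi(t)\,G(\theta)/g_h(\theta)^2,\qquad a(s,x)=a^{\lambda_h(x)}(s),
$$
with $\lambda_h=0$ elsewhere. These mirrors are bounded in $C^N$ and bounded below. Moreover $\lambda_h\circ X$ equals $G/g_h^2$ on $\operatorname{supp}G$ and vanishes on the rest of $S^1$.

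By Lemma 4(b), the amplitude (3) is exactly
$$A(\omega\theta)=G(\theta)\,\frac{g(\theta)^2}{g_h(\theta)^2}\,|\hat f(\omega)|^2.$$
Since $\|g_h-g\|_{L^2}=O(h)$, Theorem 1(a) gives
$$
\mathcal E_h=F^G+O(h)\quad\text{in }C^2_{\rm loc}. \tag{15}
$$

### 5.3 The maximum

**Proof of (i).** Write $Y=(s,y)$. The weight $G|\hat f|^2$ is nonnegative, and it is positive on an open set. If $y\cdot\xi+s|\xi|$ is constant on an open set, then $y+s\xi/|\xi|=0$ there, which forces $Y=0$. It follows that $|F^G(Y)|<F^G(0)$ for $Y\ne0$. It also follows that the Hessian at $0$,
$$Y\mapsto-(2\pi)^{-2}\int(y\cdot\xi+s|\xi|)^2\,G\,|\hat f|^2\,d\xi,$$
is negative definite.

A maximizer of $|E^{\rm r}|$ on $\mathcal N$ exists by finite propagation speed. By Theorem 1(b), the scaled maximizers $Y_h$ are bounded. By (15), they tend to $0$.

On a fixed small ball about $0$, $\mathcal E_h$ is positive and uniformly strictly concave. It therefore has at most one critical point there. So $Y_h$ is unique, and
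$$
|Y_h|\le C|\nabla\mathcal E_h(0)|=O(h). \tag{16}
$$
In physical variables this is a displacement $O(h^2)$.

In the variable $y$, the half-amplitude set contains a fixed ball by (15). It lies in a fixed ball by Theorem 1(b). This gives the area estimate.

**Proof of (ii).** Choose three distinct directions $\theta_1,\theta_2,\theta_3$ at which $G>0$. Three points of a circle are not collinear, so the vectors $(1,\theta_j)$ are independent.

Let $0\le\vartheta_j\le\frac13$ be a smooth bump, positive at $X(\theta_j)$ and supported close to that point. Since $\theta_j$ is simple, $\vartheta_j\circ X$ is supported close to $\theta_j$. For small enough supports, the three vectors
$$\mathbf m_j=\int_{S^1}(1,\theta)\,\vartheta_j(X(\theta))\,G(\theta)\,d\theta$$
are therefore independent.

For $\mathbf p\in\mathbb R^3$ with $|\mathbf p|\le1$, put $\vartheta=\sum p_j\vartheta_j$ and use the mirror $a^{\lambda_h(x)}(s-\vartheta(x))$. By (2), the delay multiplies $\beta$ by $e^{-2i\omega\vartheta(x)}$. Uniformly in $\mathbf p$, Theorem 1 gives
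$$
\mathcal E_{h,\mathbf p}(s,y)=\int\cos\big(y\cdot\xi+(s-2\vartheta\circ X)|\xi|\big)\,G\,|\hat f|^2\frac{d\xi}{(2\pi)^2}+O(h)\quad\text{in }C^2_{\rm loc}.
$$
Hence
$$
\nabla\mathcal E_{h,\mathbf p}(0)=\mathsf M\mathbf p+O(|\mathbf p|^2+h).
$$
The matrix $\mathsf M$ has columns $2(2\pi)^{-2}\big(\int_0^\infty\omega^3|\hat f|^2d\omega\big)\mathbf m_j$, so it is invertible.

For fixed $h$, the left side is continuous in $\mathbf p$. Indeed, $W-W^0$ solves the modulated system with the smooth forcing $(\nabla((a-1)u^0),0,0)$, and both the coefficients and the forcing depend smoothly on $\mathbf p$.

The continuous map $\mathbf p\mapsto\mathbf p-\mathsf M^{-1}\nabla\mathcal E_{h,\mathbf p}(0)$ has norm at most $C(|\mathbf p|^2+h)$. For small $h$ it sends the ball $|\mathbf p|\le2Ch$ into itself. Brouwer's theorem gives $\mathbf p_h=O(h)$ with
$$\nabla\mathcal E_{h,\mathbf p_h}(0)=0 .$$
The physical delay is $h\vartheta=O(h^2)$. Since $\mathbf p_h=O(h)$, (15) still holds, and so does the proof of (i). Now (16) gives $Y_h=0$.

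**Proof of (iii).** We have $E=E^{\rm r}+\tilde u^0+u_Z$, with $\tilde u^0\equiv\operatorname{Re}S_-(t-T)w$. The argument of §4.3 with $p=1$ applies to $\tilde u^0$. Since no ray is at $0$ at time $2T$, this term and its $h\partial_t$-derivatives are errors near $(2T,0)$. Together with Lemma 5(c), this shows that Theorem 1(b) holds for $E$, and that
$$h^2E(2T+hs,hy)=F^G(Y)+hR_h(Y),$$
with $R_h$ bounded in $C^{1,\nu}_{\rm loc}$ for each $\nu<1$.

As before, any scaled maximizer $Y_h$ tends to $0$ and is a critical point. Thus
$$|Y_h|\le C|\nabla F^G(Y_h)|=Ch|\nabla R_h(Y_h)|=O(h).$$
The fixed-point argument of (ii), applied to $E$, makes $\nabla R_h(0)=0$. Then $|Y_h|\le C_\nu h|Y_h|^\nu$, so $|Y_h|=O(h^{1/(1-\nu)})$ for every $\nu<1$. ∎

### 5.4 The delay is determined by measurements near the shell

Let $\mathcal Y=\partial_t^2\big(c^{-2}+\kappa(1+\tau\partial_t)^{-1}\big)+\sigma\partial_t$, with the causal inverse. Eliminating $v$ and $P$ from (1) gives
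$$(\mathcal Y-\Delta)E^{\rm r}=-\mathcal Y(VE).$$
For $|\mu|\le1$, let $\mathcal G_\mu$ be the causal solution of $(\mathcal Y-\Delta)\mathcal G_\mu=\delta(t)(-\partial_x)^\mu\delta_0$. These are the monopole and the two dipole impulse responses of the unmodulated medium.

At each $x$, the operator $\mathcal Y$ is a convolution in time. Green's formula therefore gives
$$
\partial_x^\mu E^{\rm r}(\cdot,0)=-\int_\Sigma\mathcal G_\mu(\cdot,x)*\mathcal Y(VE)(\cdot,x)\,dx .
$$
By finite propagation speed, $VE$ is determined by the mirror, the coefficients near $\Sigma$, and the incident field near $\Sigma$ up to time $t_0$.

Suppose these are known, and the three impulse responses have been recorded exactly in the shell beforehand. Then the map $\mathbf p\mapsto\nabla\mathcal E_{h,\mathbf p}(0)$ is known before the mirror acts, and so is a zero $\mathbf p_h$. I do not claim that the single snapshot used in (i) determines this delay.
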